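\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\newtheoremstyle{stated}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{running}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{stated}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{running}
\newtheorem{Empty}[Theorem]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
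\newcommand{\cac}{\mathfrak{c}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PL}{(\mathsf{P})}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\veps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Non $\sigma$-finite Hausdorff measures]{Every non $\sigma$-finite Hausdorff measure is undecidably semilocalizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete separable metric space whose $d$ dimensional Hausdorff measure is not $\sigma$-finite, $0<d<\infty$. We show that the surjectivity of the canonical map $\bL_\infty\to\bL_1^*$ is undecidable in ZFC, whatever $X$ and $d$ may be. It always implies the corresponding statement for length in the Euclidean plane, and it is equivalent to that one statement when $X$ has finite Nagata dimension, for instance when $X\subset\R^n$. If only Borel or universally measurable functions are allowed, the map is never surjective. This answers several questions of Th.~De~Pauw.
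\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

A function of bounded variation in $\R^n$ jumps across a set of $\sigma$-finite $\cH^{n-1}$ measure, and this set moves with the function. Integral representations of linear functionals on such functions therefore involve the dual of $\bL_1$ for a Hausdorff measure which is not $\sigma$-finite, see \cite{DP98,BDP24}. Without $\sigma$-finiteness the canonical map
\[
\Upsilon:\bL_\infty(X,\cA,\mu)\to\bL_1(X,\cA,\mu)^*
\]
may miss some functionals. {\sc Th. De Pauw} proved that $\Upsilon$ is onto exactly when the algebra of measurable sets modulo locally null sets is order complete, and named such measure spaces {\it semilocalizable}, \cite[4.6]{DP}. Suppose that $X$ is a complete separable metric space, $0<d<\infty$, and $\cA_{\cH^d}$ is the $\sigma$-algebra of $\cH^d$ measurable sets. For $(X,\cA_{\cH^d},\cH^d)$ he obtained a third equivalent condition, {\it almost decomposability}, \cite[7.1]{DP}.

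These criteria do not say which Hausdorff measures satisfy them. Apart from the classical $\sigma$-finite case, the following was known. (The cardinals that appear are recalled in \ref{cardinals}.)
\begin{enumerate}
\item[(a)] Under the Continuum Hypothesis every $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable, \cite[2.5.10]{Federer} and \cite[5.4]{DP}.
\item[(b)] Under the consistent inequality $\non(\cN)<\cov(\cN)$ several examples are not. The first was $\cH^1$ in $\R^2$, by an argument in \cite{DP98} which {\sc De Pauw} attributes to {\sc D.H. Fremlin}. The paper \cite{DP} adds $\cH^d$ in the square of a self-similar Cantor set of dimension $d$, $\cH^{1/2}$ in $[0,1]$, and $\cH^1$ in the product of a Cantor set and an interval.
\item[(c)] In $\ZFC$, $(X,\cB(X),\cH^1)$ is not semilocalizable if $X\subset\R^2$ is a Borel set of positive area, \cite[\S1]{DP}.
\end{enumerate}
Later {\sc Ph. Bouafia} and {\sc Th. De Pauw} showed how to restore the duality by enlarging the underlying set, \cite{BDP21}.

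The proofs of (b) and (c) use two families of sets that cross each other like the rows and columns of a product. Accordingly \cite[\S11]{DP} asks about cases where no such families are in sight: $\cH^d$ in $[0,1]$ for $d\neq\frac12$, general planar compact sets of dimension 1 and non $\sigma$-finite length, and one purely unrectifiable set in particular. We settle all cases at once.

\begin{Theorem*}
Let $X$ be a complete separable metric space and $0<d<\infty$, and assume that $\cH^d$ is not $\sigma$-finite on $X$. The measure space $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable if $\cov(\cM)=\cac$, and it is not semilocalizable if $\non(\cN)<\cov(\cN)$.
\end{Theorem*}

See \ref{dichotomy} and \ref{positive}. Both hypotheses are consistent with $\ZFC$, so every such space is {\it undecidably semilocalizable} in the sense of \cite[9.7]{DP}. One may next ask how many different undecidable statements arise in this way. In finite dimensional spaces there is only one, namely
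\begin{equation*}
(\R^2,\cA_{\cH^1},\cH^1)\text{ is semilocalizable.}\tag{$\mathsf{P}$}
\end{equation*}
Indeed we can add a fourth condition to the three in \cite[7.1]{DP}, see \ref{main}.

\begin{Theorem*}
Let $X$ be a complete separable metric space and $0<d<\infty$. Consider the following conditions on $(X,\cA_{\cH^d},\cH^d)$.
\begin{enumerate}
\item $\Upsilon$ is onto;
\item The space is semilocalizable;
\item The space is almost decomposable;
\item Either the space is $\sigma$-finite, or $\PL$ holds.
\end{enumerate}
The equivalent conditions (1), (2), (3) imply (4). If $X$ has finite Nagata dimension, for instance if it is a closed subset of $\R^n$, a doubling space or an ultrametric space, then all four are equivalent.
\end{Theorem*}

We have not been able to decide whether (4) implies (1) in infinite dimensional spaces, see \ref{open}. No dimension restriction occurs in the other theorems of this Foreword. The next one, \ref{borel}, extends (c) and needs no extra axiom.

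\begin{Theorem*}
Let $X$ be a complete separable metric space and $0<d<\infty$. Let $\cA$ be a $\sigma$-algebra of universally measurable sets that contains the Borel sets. Then $(X,\cA,\cH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
\end{Theorem*}

There is a gap between the two hypotheses in our first theorem. It cannot be closed by any condition on the values of $\cac$ and of the cardinals in Cicho\'n's diagram, \ref{models}.

\begin{Theorem*}
Each of the following is consistent with $\ZFC$ together with $\cof(\cN)=\aleph_1$ and $\cac=\aleph_2$: All the spaces $(X,\cA_{\cH^d},\cH^d)$ are semilocalizable; only the $\sigma$-finite ones are.
\end{Theorem*}

Let us describe the method. We need to compare Hausdorff measures of unrelated dimensions. Borel isomorphisms are too rigid for this, as {\sc A. M\'ath\'e} has shown that Euclidean Hausdorff measures of different dimensions are not Borel isomorphic, \cite{Mathe}. Instead we replace each point $z$ of a model space with a probability measure $\kappa_z$ on $X$, distinct points receiving disjointly supported measures. The model is the Baire space $Z=\N^\N$, with $\cH^p$ for an arbitrary $p>0$. In \ref{baire} we construct a map $\pi$ from a Borel subset of $X$ onto $Z$, and measures $\kappa_z$ on its fibers, such that
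\[
\cH^d(\pi^{-1}(B))\leq c\,\cH^p(B)\qquad\text{and}\qquad\int_B\kappa_z(A)\,d\cH^p(z)\leq c\,\cH^d(A)
\]
for Borel sets $A$ and $B$ with $\cH^p(B)<\infty$. These inequalities embed $\bL_1(Z)$ in $\bL_1(X)$. The adjoint of the embedding is given pointwise, by averaging over fibers, and so semilocalizability passes from $X$ to $Z$. A coding then carries it from $Z$ to every space of finite Nagata dimension, \ref{coding}.

Nothing is assumed about the geometry of $X$. By {\sc J.D. Howroyd}'s theorem \cite{Howroyd} it contains uncountably many disjoint compact sets of positive finite measure, and by separability these must accumulate on one another. The use of such families goes back to {\sc R.O. Davies} \cite{Davies}, who derived the existence of continuum many disjoint closed sets of non $\sigma$-finite measure from the existence of subsets of positive finite measure. Our task is to control also the sets that run across the fibers.

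\section{Preliminaries}

\begin{Empty}\label{basics}
Throughout, $X$ and $Y$ are nonempty complete separable metric spaces, and $d,e,p$ are positive real numbers. We write $\cB(X)$ for the Borel sets, $\cU(X)$ for the universally measurable sets, and $E^\veps=\{x:\dist(x,E)\leq\veps\}$. Measurability with respect to a finite Borel measure always refers to its completion.

We let $\cH^d_{(\delta)}(A)$ be the infimum of $\sum_i(\diam E_i)^d$ over the countable covers of $A$ by sets of diameter at most $\delta$, and $\cH^d=\sup_{\delta>0}\cH^d_{(\delta)}$. This outer measure vanishes on singletons. It is {\bf Borel regular}: Borel sets are measurable, and each set is contained in a Borel set of equal measure, called a Borel hull. We use three facts.
\begin{enumerate}
\item A finite Borel measure $\mu$ on $X$ is inner regular with respect to compact sets. If $\mu$ is diffuse, $B$ is Borel and $0<t<\mu(B)$, then $B$ has a compact subset of measure exactly $t$. (Intersect a decreasing sequence of compact subsets whose measures tend to $t$ from above.)
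\item If a Borel measure satisfies $\mu(E)\leq c(\diam E)^d$ for all Borel $E$, then $\mu\leq c\,\cH^d$ on Borel sets.
\item ({\sc Howroyd} \cite{Howroyd}.) Every Borel set $B\subset X$ with $\cH^d(B)>0$ contains a compact set $K$ with $0<\cH^d(K)<\infty$.
\end{enumerate}
\end{Empty}

\begin{Empty}
The set $\bP(X)$ of Borel probability measures on $X$ is complete and separable in the Prokhorov metric $\mathsf p$, which induces weak convergence, \cite[\S6]{Billingsley}. For Borel $E$ the function $\nu\mapsto\nu(E)$ is Borel, and
\begin{equation}\label{prokhorov}
\mathsf p(\nu,\nu')\leq\veps\quad\Longrightarrow\quad\nu(E)\leq\nu'(E^\veps)+\veps\,.
\end{equation}
\end{Empty}

\begin{Empty}\label{admissible}
Let $\phi$ be a Borel regular outer measure on $X$, with $\sigma$-algebra of measurable sets $\cA_\phi$. A finite Borel measure is {\bf $\phi$ admissible} if it vanishes on the Borel $\phi$ null sets and is concentrated on a countable union of Borel sets of finite $\phi$ measure.

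{\it A set belongs to $\cA_\phi$ if and only if it is $\mu$ measurable for every $\phi$ admissible $\mu$. In particular $\cU(X)\subset\cA_\phi$.}

Let $A\in\cA_\phi$ and let $B$ be Borel with $\phi(B)<\infty$. Choose Borel hulls $B_1,B_2\subset B$ of $B\cap A$ and $B\setminus A$. Then $B\setminus B_2\subset B\cap A\subset B_1$ and $\phi(B_1\cap B_2)=0$, which proves necessity. For sufficiency let $\phi(S)<\infty$ and let $B$ be a Borel hull of $S$. As $\phi(B\cap\cdot)$ is admissible, $B\cap A$ differs from a Borel set by a $\phi$ null set. Hence $\phi(S)=\phi(B\cap A)+\phi(B\setminus A)\geq\phi(S\cap A)+\phi(S\setminus A)$. Compare \cite[6.2]{DP}.
\end{Empty}

\begin{Empty}\label{represent}
Let $\bM(\phi)$ be the space of differences of $\phi$ admissible measures, normed by total variation. If $\cA$ is a $\sigma$-algebra with $\cB(X)\subset\cA\subset\cA_\phi$, then $f\mapsto f\phi$ is an isometry of $\bL_1(X,\cA,\phi)$ onto $\bM(\phi)$, by the $\sigma$-finite Radon--Nikod\'ym Theorem. We say that a bounded $\phi$ measurable function $g$ {\bf represents} $\alpha\in\bM(\phi)^*$ if
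\[
\alpha(\mu)=\int_Xg\,d\mu\qquad\text{for every $\phi$ admissible $\mu$.}
\]
By \cite[4.6]{DP}, {\it $(X,\cA,\phi)$ is semilocalizable if and only if each $\alpha\in\bM(\phi)^*$ is represented by an $\cA$ measurable function.} The reader may take this as the definition. It holds when $\phi$ is $\sigma$-finite, by Riesz' Theorem.
\end{Empty}

\begin{Empty}\label{cardinals}
Let $\cN$ and $\cM$ be the ideals of Lebesgue null and of meager subsets of $[0,1]$, and $\cac=2^{\aleph_0}$. For either ideal, $\non$ is the least size of a set outside the ideal, $\cov$ is the least number of members that cover $[0,1]$, and $\cof$ is the least size of a subfamily cofinal under inclusion. The value of $\cov(\cM)$ is the same in $\N^\N$ as in $[0,1]$. All cardinals of Cicho\'n's diagram lie between $\aleph_1$ and $\cof(\cN)$. The equality $\cov(\cM)=\cac$ follows from the Continuum Hypothesis or from Martin's Axiom, and holds in the Cohen model. The inequality $\non(\cN)<\cov(\cN)$ holds in the random model. For these facts, and for those on forcing used in Section \ref{sec.models}, see \cite{BJ}.
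\end{Empty}

\section{Factors of Borel Regular Outer Measures}

\begin{Empty}\label{factor}
Let $\phi$ and $\psi$ be Borel regular outer measures on $X$ and $Y$. Given a Borel map $\kappa:Y\to\bP(X)$ and a finite signed Borel measure $\mu$ on $Y$, put
\[
(\kappa\mu)(A)=\int_Y\kappa_y(A)\,d\mu(y)\,,\qquad A\in\cB(X)\,.
\]
We call $(Y,\psi)$ a {\bf factor} of $(X,\phi)$ if there are Borel maps $\kappa:Y\to\bP(X)$ and $\pi:X\to Y$ such that
\begin{enumerate}
\item $\kappa_y(\pi^{-1}\{y\})=1$ for every $y\in Y$;
\item $\kappa\mu$ is $\phi$ admissible whenever $\mu$ is $\psi$ admissible.
\end{enumerate}
\end{Empty}

\begin{Proposition}\label{transfer}
Let $(Y,\psi)$ be a factor of $(X,\phi)$.
\begin{enumerate}
\item If $(X,\cA_\phi,\phi)$ is semilocalizable then so is $(Y,\cA_\psi,\psi)$.
\item If $(X,\cU(X),\phi)$ is semilocalizable then so is $(Y,\cU(Y),\psi)$.
\end{enumerate}
\end{Proposition}

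\begin{proof}
The linear map $\bM(\psi)\to\bM(\phi):\mu\mapsto\kappa\mu$ does not increase norms. It is isometric because $\pi_*(\kappa\mu)=\mu$. Given $\alpha\in\bM(\psi)^*$, the Hahn--Banach Theorem thus provides $\beta\in\bM(\phi)^*$ with $\beta(\kappa\mu)=\alpha(\mu)$ for all $\mu\in\bM(\psi)$. Let $g$ represent $\beta$, and in case (2) take $g$ universally measurable. Define a bounded function on $Y$ by
\[
h(y)=\inf\left\{\int_Xu\,d\kappa_y: u\text{ is bounded and Borel, and }u\geq g\right\}.
\]

Suppose $\mu$ is a finite Borel measure on $Y$ such that $g$ is $\kappa\mu$ measurable. There are bounded Borel functions $g_0\leq g\leq g_1$ that agree $\kappa\mu$ almost everywhere. The functions $h_i(y)=\int g_i\,d\kappa_y$ are Borel, $h_0\leq h\leq h_1$, and $\int h_i\,d\mu=\int g\,d(\kappa\mu)$ for $i=0,1$. Therefore $h$ is $\mu$ measurable and
\[
\int_Yh\,d\mu=\int_Xg\,d(\kappa\mu)\,.
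\]
By \ref{factor}(2) and \ref{admissible} this applies to each $\psi$ admissible $\mu$. Hence $h$ is $\psi$ measurable and represents $\alpha$. In case (2) it applies to every finite Borel measure, so $h$ is universally measurable.
\end{proof}

\section{Compact Sets of Finite Hausdorff Measure}\label{sec.compact}

Here we find a family of compact sets, each of which can be approximated by infinitely many mutually separated members of the family of any prescribed smaller measure. The first lemma is a form of the classical upper density estimate.

\begin{Empty}
A compact set $K\subset X$ is {\bf tame} (for $\cH^d$) if $0<\cH^d(K)<\infty$ and
\[
\cH^d(K\cap E)\leq2(\diam E)^d\qquad\text{for every Borel set }E\subset X\,.
\]
Compact subsets of $K$ of positive measure are then tame too. We associate with $K$ the probability measure $\nu_K=\cH^d(K\cap\cdot)/\cH^d(K)$.
\end{Empty}

\begin{Lemma}\label{tame}
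Every Borel set of $\sigma$-finite $\cH^d$ measure is the union of an $\cH^d$ null set and countably many disjoint tame sets.
\end{Lemma}

\begin{proof}
By exhaustion it suffices to find one tame subset in a Borel set $B$ with $0<\cH^d(B)<\infty$. Choose $\delta>0$ with $\cH^d_{(\delta)}(B)>\frac12\cH^d(B)$. Take a maximal disjoint family of Borel sets $A_j\subset B$ such that $\diam A_j\leq\delta$ and $\cH^d(A_j)>2(\diam A_j)^d$. Its members have positive measure, so it is countable. Its union $A$ satisfies
\[
\cH^d_{(\delta)}(A)\leq\sum_j(\diam A_j)^d\leq\tfrac12\cH^d(B)\,.
\]
Thus $\cH^d(B\setminus A)\geq\cH^d_{(\delta)}(B\setminus A)>0$. Let $K\subset B\setminus A$ be compact, of positive measure and of diameter at most $\delta$. No Borel subset of $K$ can be added to the family, so $K$ is tame.
\end{proof}

\begin{Proposition}\label{splitting}
Assume that $\cH^d$ is not $\sigma$-finite on $X$. There is a nonempty family $\cK$ of tame sets with the following property. For all $K\in\cK$, $0<\theta<1$ and $\veps>0$ there is a sequence $(K_k)_{k\in\N}$ in $\cK$ such that, for every $k$,
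\begin{enumerate}
\item $\cH^d(K_k)=\theta\,\cH^d(K)$;
\item $K_k\subset K^\veps$ and $\mathsf p(\nu_{K_k},\nu_K)\leq\veps$;
\item $\dist\big(K_k,\bigcup_{l\neq k}K_l\big)>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The complement of a countable union of tame sets has positive measure. By \ref{basics}(3) and \ref{tame} it contains a further tame set. We can thus choose recursively disjoint tame sets $L_\xi$, $\xi<\omega_1$. Let $\cK_\xi$ consist of the compact subsets of $L_\xi$ of positive measure. Equip $\bigcup_\xi\cK_\xi$ with the metric
\[
D(K,K')=\mathsf h(K,K')+\mathsf p(\nu_K,\nu_{K'})+|\cH^d(K)-\cH^d(K')|\,,
\]
where $\mathsf h$ is the Hausdorff distance. This space embeds in a product of three separable metric spaces, so it has a countable base. For each basic open set $W$ put $I_W=\{\xi:W\cap\cK_\xi\neq\emptyset\}$. The union $J$ of those $I_W$ that are countable is countable. We define
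\[
\cK=\bigcup_{\xi\notin J}\cK_\xi\,.
\]
If a basic open set $W$ meets $\cK$ then $I_W\not\subset J$, so $I_W$ is uncountable. Hence each neighborhood of a member of $\cK$ meets $\cK_\xi$ for uncountably many $\xi\notin J$.

Let $K,\theta,\veps$ be given. By the above there are $K'_k\in\cK$ such that $D(K'_k,K)\to0$ and the sets $K,K'_0,K'_1,\ldots$ lie in pairwise distinct $L_\xi$. We may require that $D(K'_k,K)\leq\veps/2$ and $\cH^d(K'_k)>\theta\cH^d(K)$ for all $k$. Fix $k$. The compact set $K'_k$ is at positive distance from $K$ and from each $K'_l$, $l\neq k$. Moreover $K'_l\to K$ in Hausdorff distance. Therefore the sequence $(K'_k)$ satisfies (3).

It remains to reduce the measures. Put $t_k=\theta\cH^d(K)/\cH^d(K'_k)\in(0,1)$. Partition $K'_k$ into finitely many Borel sets $P$ of diameter at most $\veps/2$. In each $P$ of positive measure choose a compact set of measure $t_k\cH^d(P)$, by \ref{basics}(1), and let $K_k$ be the union of these sets. Then $K_k\in\cK$, and (1) and (3) hold. The measures $\nu_{K_k}$ and $\nu_{K'_k}$ give equal mass to every $P$, so their Prokhorov distance is at most $\veps/2$. This yields (2).
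\end{proof}

\section{The Baire Space as a Factor}\label{sec.baire}

\begin{Empty}
Let $Z=\N^\N$. The distance between distinct points of $Z$ is $2^{-n}$, where $n$ is the length of their longest common initial segment. A finite sequence $s$ of length $|s|$ determines the cylinder $[s]$ of its extensions, whose diameter is $2^{-|s|}$. We write $sk$ for $s$ followed by $k$, and $z|n$ for the first $n$ terms of $z$. A set with at least two points lies in a cylinder of the same diameter. Consequently $\cH^p$ can be computed in $Z$ with covers by cylinders.
\end{Empty}

\begin{Theorem}\label{baire}
Assume that $\cH^d$ is not $\sigma$-finite on $X$, and let $0<p<\infty$. There exist a Borel set $C\subset X$, continuous maps $\pi:C\to Z$ and $\kappa:Z\to\bP(X)$, and $0<c<\infty$ such that:
\begin{enumerate}
\item $\kappa_z(\pi^{-1}\{z\})=1$ for every $z\in Z$;
\item $\cH^d(\pi^{-1}(B))\leq c\,\cH^p(B)$ for every $B\subset Z$;
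\item If $A\subset X$ and $B\subset Z$ are Borel and $B$ has $\sigma$-finite $\cH^p$ measure, then
\[
\int_B\kappa_z(A)\,d\cH^p(z)\leq c\,\cH^d(A\cap\pi^{-1}(B))\,.
\]
\end{enumerate}
In particular $(Z,\cH^p)$ is a factor of $(X,\cH^d)$.
\end{Theorem}

\begin{proof}
{\it The scheme.} Let $\cK$ be as in \ref{splitting} and $\theta=2^{-p}$. Choose $K_\emptyset\in\cK$ and put $a=\cH^d(K_\emptyset)$ and $\delta_\emptyset=1$. Suppose that $\delta_s>0$ and $K_s\in\cK$ have been defined, with
\[
\cH^d(K_s)=a\theta^{|s|}\,.
\]
Choose $\veps_s>0$ so small that, with $U_s=(K_s)^{\veps_s}$,
\begin{enumerate}
\item[(a)] $\veps_s\leq\delta_s/4$, and $\veps_s\leq\veps_{s'}/2$ if $s=s'k$;
\item[(b)] $(r+2\veps_s)^d\leq2r^d$ and $\veps_s\leq r^d$ for all $r\geq\delta_s/2$;
\item[(c)] $\cH^d_{(2^{-|s|})}(U_s)\leq2a\theta^{|s|}$.
\end{enumerate}
To achieve (c), cover $K_s$ by open sets $O_i$ of diameter at most $2^{-|s|}$ with $\sum_i(\diam O_i)^d<2a\theta^{|s|}$. By compactness they cover $U_s$ if $\veps_s$ is small. Now apply \ref{splitting} to $K_s$, $\theta$ and $\veps_s/2$. Call the resulting sets $K_{sk}$, $k\in\N$, and put
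\[
\delta_{sk}=\dist\Big(K_{sk},\bigcup_{l\neq k}K_{sl}\Big)>0\,.
\]
This completes the recursion.

By (a) and \ref{splitting}(2) we have $U_{sk}\subset U_s$. If $k\neq l$ then $\dist(K_{sk},K_{sl})\geq\max\{\delta_{sk},\delta_{sl}\}$, so (a) also gives
\begin{equation}\label{gap}
\dist(U_{sk},U_{sl})\geq\delta_{sk}/2\,.
\end{equation}
Let $C=\bigcap_n\bigcup_{|s|=n}U_s$. For $x\in C$ let $\pi(x)$ be the unique $z$ such that $x\in U_{z|n}$ for all $n$. The set $\pi^{-1}[s]=C\cap U_s$ is open in $C$ by \eqref{gap}, so $\pi$ is continuous.

{\it Proof of (1).} Let $z\in Z$. The terms of index $n$ and $n+1$ in the sequence $(\nu_{K_{z|n}})_n$ are at distance at most $\veps_{z|n}/2$. By (a) this sequence converges to some $\kappa_z\in\bP(X)$, and
\begin{equation}\label{close}
\mathsf p(\kappa_z,\nu_{K_s})\leq\veps_s\qquad\text{whenever }z\in[s]\,.
\end{equation}
In particular $\kappa$ is continuous. The closed set $U_{z|n}$ contains $K_{z|m}$ for all $m\geq n$, hence $\kappa_z(U_{z|n})=1$. Since $\pi^{-1}\{z\}=\bigcap_nU_{z|n}$, (1) follows.

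{\it Proof of (2).} If cylinders $[s_i]$ with $|s_i|\geq n$ cover $B$, then the sets $U_{s_i}$ cover $\pi^{-1}(B)$. By (c),
\[
\cH^d_{(2^{-n})}(\pi^{-1}(B))\leq2a\sum_i\theta^{|s_i|}=2a\sum_i(\diam[s_i])^p\,.
\]
Taking the infimum and letting $n\to\infty$ we obtain (2) with the constant $2a$.

{\it Proof of (3).} Let $F\subset Z$ be tame for $\cH^p$, and put $\lambda_F(E)=\int_F\kappa_z(E)\,d\cH^p(z)$. We claim that, with $b=1+4/(a\theta)$,
\begin{equation}\label{frostman}
\lambda_F(E)\leq2b(\diam E)^d\qquad\text{for every Borel set }E\subset X\,.
\end{equation}
By (1) we may assume that $E\subset C$, and $\kappa_z(E)=0$ unless $z\in\pi(E)$. If $\pi(E)$ has at most one point then $\lambda_F(E)=0$. Otherwise let $s$ be the longest common initial segment of the members of $\pi(E)$, and $r=\diam E$. Take any $z\in\pi(E)$ and write $z|(|s|+1)=sk$. The set $E$ meets $U_{sk}$, and by the maximality of $s$ it meets $U_{sl}$ for some $l\neq k$. Thus $r\geq\delta_{sk}/2$ by \eqref{gap}. Using \eqref{prokhorov} and \eqref{close}, then the tameness of $K_{sk}$, and finally (b), we find
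\[
\kappa_z(E)\leq\nu_{K_{sk}}(E^{\veps_{sk}})+\veps_{sk}\leq\frac{2(r+2\veps_{sk})^d}{a\theta^{|s|+1}}+\veps_{sk}\leq b\,\theta^{-|s|}r^d\,.
\]
On the other hand $\pi(E)\subset[s]$, and $\cH^p(F\cap[s])\leq2\theta^{|s|}$ since $F$ is tame. Integration over $F\cap[s]$ proves \eqref{frostman}.

The measure $\lambda_F$ is concentrated on $\pi^{-1}(F)$. So \eqref{frostman} and \ref{basics}(2) give
\[
\lambda_F(A)\leq2b\,\cH^d(A\cap\pi^{-1}(F))\,.
\]
By \ref{tame}, almost all of $B$ is covered by countably many disjoint tame sets $F\subset B$. Summing over these proves (3) with the constant $2b$. We take $c=\max\{2a,2b\}$.

Finally let $\mu$ be $\cH^p$ admissible, concentrated on a Borel set $B$ of $\sigma$-finite measure. Then $\kappa\mu$ is concentrated on $\pi^{-1}(B)$, which has $\sigma$-finite $\cH^d$ measure by (2). If $A$ is Borel and $\cH^d(A)=0$, then (3) shows that $\kappa_z(A)=0$ for $\cH^p$ almost every $z\in B$, whence $(\kappa\mu)(A)=0$. Thus $\kappa\mu$ is $\cH^d$ admissible. Extending $\pi$ by a constant outside $C$, we meet both conditions of \ref{factor}.
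\end{proof}

\section{Spaces of Finite Nagata Dimension}

\begin{Empty}\label{nagata}
We say that $Y$ has {\bf finite Nagata dimension} if there are $m\in\N$, $0<\gamma\leq1$ and $r_0>0$ with the following property. For each $0<r\leq r_0$ there is a cover of $Y$ by nonempty sets of diameter at most $r$, such that no set of diameter at most $\gamma r$ meets more than $m$ of them. The usual definition, see \cite{LS}, asks this for all $r>0$, but only small scales matter here.

Doubling spaces, and so all closed subsets of $\R^n$, have this property: use the closed balls of radius $r/2$ centered at the points of a maximal $r/2$ separated set. So do ultrametric spaces: use the partition into closed balls of radius $r$. The next result adapts the familiar comparison of Hausdorff measure with dyadic net measure.
\end{Empty}

\begin{Proposition}\label{coding}
Let $Y$ have finite Nagata dimension and $0<e<\infty$. There exist $0<p<\infty$, a Borel injection $\iota:Y\to Z$ and $0<c<\infty$ such that
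\[
c^{-1}\cH^e(B)\leq\cH^p(\iota(B))\leq c\,\cH^e(B)\qquad\text{for every }B\subset Y\,.
\]
In particular $(Y,\cH^e)$ is a factor of $(Z,\cH^p)$.
\end{Proposition}

\begin{proof}
Put $\rho=\min\{r_0,\gamma/8\}$ and define $p$ by $2^{-p}=\rho^e$. For $n\geq1$ let $\cV_n$ be a cover as in \ref{nagata} with $r=\rho^n$. It is countable because $Y$ is separable, and we number its members. For each $W\in\cV_{n+1}$ choose a {\it parent} in $\cV_n$ that meets $W$. For $V\in\cV_n$ define the open set $\hat V=\{y:\dist(y,V)<2\rho^{n+1}\}$. Then:
\begin{enumerate}
\item[(a)] $\diam\hat V\leq2\rho^n$;
\item[(b)] $\hat W\subset\hat V$ if $V$ is the parent of $W$, because $2\rho^{n+2}+\rho^{n+1}\leq2\rho^{n+1}$;
\item[(c)] A set $E$ with $\diam E\leq\rho^{n+1}$ meets $\hat V$ for at most $m$ members $V\in\cV_n$, because each such $V$ meets $E^{2\rho^{n+1}}$, a set of diameter at most $5\rho^{n+1}\leq\gamma\rho^n$.
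\end{enumerate}
For fixed $y$, the sets $V$ with $y\in\hat V$ form a forest under the parent relation, by (b). Its levels are nonempty, and finite by (c). By K\"onig's Lemma it has an infinite branch. By the same lemma, $V\in\cV_n$ lies on such a branch exactly when $y$ belongs to the Borel set
\[
D_V=\bigcap_{k>n}\bigcup\big\{\hat W:W\in\cV_k\text{ descends from }V\big\}\,.
\]
Let $V_1(y)$ be the first $V\in\cV_1$ with $y\in D_V$, and let $V_{n+1}(y)$ be the first child $W$ of $V_n(y)$ with $y\in D_W$. Let $\iota(y)\in Z$ list the numbers of $V_1(y),V_2(y),\ldots$ The map $\iota$ is Borel.

If $|s|=n\geq1$ then $\diam\iota^{-1}[s]\leq2\rho^n$ by (a). Thus $\iota$ is injective and $\cH^e(B)\leq2^e\cH^p(\iota(B))$. Conversely suppose that $\rho^{n+2}<\diam E\leq\rho^{n+1}$ with $n\geq1$. By (c), $V_n(y)$ takes at most $m$ values for $y\in E$, and it determines $V_1(y),\ldots,V_{n-1}(y)$. So $\iota(E)$ is covered by $m$ cylinders of length $n$. As $m2^{-pn}\leq m\rho^{-2e}(\diam E)^e$, it follows that $\cH^p(\iota(B))\leq m\rho^{-2e}\cH^e(B)$.

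By the Lusin--Suslin Theorem, $\iota$ maps Borel sets to Borel sets. The two inequalities therefore show that $\iota_*\mu$ is $\cH^p$ admissible whenever $\mu$ is $\cH^e$ admissible. In \ref{factor} take for $\kappa_y$ the Dirac mass at $\iota(y)$, and let $\pi$ equal $\iota^{-1}$ on $\iota(Y)$ and be constant elsewhere.
\end{proof}

\section{Hausdorff Measures and the Euclidean Plane}

Recall that $\PL$ asserts the semilocalizability of $(\R^2,\cA_{\cH^1},\cH^1)$. Together with \cite[7.1]{DP}, the following gives the second theorem of the Foreword.

\begin{Theorem}\label{main}
Let $X$ be a complete separable metric space on which $\cH^d$ is not $\sigma$-finite.
\begin{enumerate}
\item If $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable, then so is $(Y,\cA_{\cH^e},\cH^e)$ for every complete separable $Y$ of finite Nagata dimension and every $0<e<\infty$. In particular $\PL$ holds.
\item If $X$ has finite Nagata dimension, then $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable if and only if $\PL$ holds.
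\end{enumerate}
\end{Theorem}

\begin{proof}
By \ref{coding}, $(Y,\cH^e)$ is a factor of $(Z,\cH^p)$ for some $p$. By \ref{baire}, the latter is a factor of $(X,\cH^d)$. Two applications of \ref{transfer}(1) prove (1). The plane contains uncountably many disjoint segments, so its $\cH^1$ measure is not $\sigma$-finite. We may therefore apply (1) with the roles of $X$ and the plane exchanged, which proves (2).
\end{proof}

\begin{Empty}[The vertical functional]\label{vertical}
All our negative results come from a single functional on $\bM(\cH^1)$ in the plane,
\[
\alpha_0(\mu)=\sum_{s\in\R}\mu(\{s\}\times\R)\,.
\]
Suppose that $h$ represents $\alpha_0$. Testing with the measures $\cH^1(B\cap\cdot)$, where $B$ is a Borel subset of a vertical segment or of a graph, we see that:
\begin{enumerate}
\item For each $s\in[0,1]$ the set $N_s=\{t\in[0,1]:h(s,t)\neq1\}$ is Lebesgue null;
\item $h=0$ at $\cH^1$ almost every point of the graph of any continuous nondecreasing $F:[0,1]\to[0,1]$. (Such a graph has length at most 2.)
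\end{enumerate}
The contradictions drawn from (1) and (2) in the next two proofs are the planar arguments of \cite{DP98} and \cite[\S1]{DP}.
\end{Empty}

\begin{Theorem}[$\ZFC+\non(\cN)<\cov(\cN)$]\label{dichotomy}
Let $X$ be a complete separable metric space and $0<d<\infty$. Then $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
\end{Theorem}

\begin{proof}
By \ref{main}(1) it suffices to refute $\PL$. Suppose that $h$ represents $\alpha_0$. Take a non null set $S\subset[0,1]$ of size $\non(\cN)$. The sets $N_s$, $s\in S$, are too few to cover $[0,1]$, so there is $t\in[0,1]$ such that $h(s,t)=1$ for all $s\in S$. This contradicts \ref{vertical}(2) for the constant function $F=t$.
\end{proof}

\begin{Theorem}\label{borel}
Let $X$ be a complete separable metric space, $0<d<\infty$, and let $\cA$ be a $\sigma$-algebra with $\cB(X)\subset\cA\subset\cU(X)$. Then $(X,\cA,\cH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
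\end{Theorem}

\begin{proof}
Suppose the space is semilocalizable and not $\sigma$-finite. By \ref{represent}, $(X,\cU(X),\cH^d)$ is semilocalizable. By \ref{baire}, \ref{coding} and \ref{transfer}(2), so is $(\R^2,\cU(\R^2),\cH^1)$. Hence a bounded universally measurable function $h$ represents $\alpha_0$. Its two iterated integrals over $[0,1]^2$ equal 1 and 0, by \ref{vertical}(1) and (2). This contradicts Fubini's Theorem.
\end{proof}

\section{Two Models with the Same Cardinal Characteristics}\label{sec.models}

We first weaken the Continuum Hypothesis in \cite[5.4]{DP}. The gain comes from working with compact sets: by a result of {\sc A.W. Miller} \cite{Miller}, see also \cite[Theorem 1.1(3)]{BS}, a union of fewer than $\cov(\cM)$ closed null sets is null. The proof below incorporates the argument for this. For the related problem of separating families of probability measures, see \cite{Pantsulaia}.

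\begin{Theorem}\label{positive}
Assume one of the following.
\begin{enumerate}
\item $\cov(\cM)=\cac$;
\item The universe is a generic extension by a finite support iteration, of length $\omega_1$, of atomless ccc forcings.
\end{enumerate}
Then $(X,\cA_\phi,\phi)$ is semilocalizable for every Borel regular outer measure $\phi$ on a complete separable metric space $X$.
\end{Theorem}

\begin{proof}
Take a maximal family $(K_i)_{i\in I}$ of compact sets such that $0<\phi(K_i)<\infty$ and $\phi(K_i\cap K_j)=0$ for $i\neq j$. It has at most $\cac$ members. Let $(O_m)_{m\in\N}$ list the finite unions of members of a countable base of $X$, the empty union included. For $i\in I$ put $a_i=\{m:K_i\subset O_m\}$, and choose $u_i:\N^2\to\N$ so that $u_i(n,\cdot)$ has range $\{m:\phi(K_i\cap O_m)<2^{-n}\}$ for every $n$. If $j\neq i$ then each of these ranges meets $a_j$, by outer regularity of $\phi(K_i\cap\cdot)$ and compactness of $K_j$. Hence
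\[
D_{ij}=\{z\in Z:u_i(n,z(n))\in a_j\text{ for infinitely many }n\}
\]
is a dense $G_\delta$ set.

We claim that there are points $z_i\in Z$ such that $z_i\in D_{ij}$ or $z_j\in D_{ji}$ whenever $i\neq j$. Under (1), well-order $I$ so that each element has fewer than $\cac$ predecessors, and choose $z_i\in\bigcap_{j<i}D_{ij}$. Under (2), let $M_\xi$, $\xi<\omega_1$, be the intermediate models. Every real belongs to one of them. Moreover there is a Cohen real over each of them, since finite support iterations add Cohen reals at limit stages. Choose $\xi(i)$ with $a_i,u_i\in M_{\xi(i)}$, and let $z_i$ be Cohen over $M_{\xi(i)}$. If $j\neq i$ and $\xi(j)\leq\xi(i)$, then $D_{ij}$ is coded in $M_{\xi(i)}$, so it contains $z_i$. The claim is proved.

Define the Borel sets
\[
G_i=K_i\setminus\limsup_nO_{u_i(n,z_i(n))}\,.
\]
The Borel--Cantelli Lemma gives $\phi(K_i\setminus G_i)=0$. If $z_i\in D_{ij}$ then $G_i\cap K_j=\emptyset$, so the sets $G_i$ are pairwise disjoint. A Borel set $B$ of finite measure meets only countably many $G_i$ in positive measure. These cover almost all of $B$, for otherwise a compact subset of the remainder could be added to the maximal family. Thus each $\phi$ admissible measure is concentrated on countably many $G_i$.

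Let $\alpha\in\bM(\phi)^*$. Riesz' Theorem gives Borel functions $g_i$ on $G_i$, bounded by $\|\alpha\|$, such that $\alpha(\mu)=\int g_i\,d\mu$ for all admissible $\mu$ concentrated on $G_i$. Let $g$ equal $g_i$ on $G_i$ and vanish outside $\bigcup_iG_i$. By the preceding paragraph, $g$ is $\mu$ measurable and $\alpha(\mu)=\int g\,d\mu$ for every admissible $\mu$. By \ref{admissible}, $g$ is $\phi$ measurable, so it represents $\alpha$.
\end{proof}

Next we give a second obstruction to $\PL$. Graphs of distribution functions serve as transversals in \cite[\S10]{DP}; we use all of them at once. A subset of $[0,1]$ is {\bf universally null} if it is null for every diffuse Borel probability measure.

\begin{Proposition}\label{unull}
If $\PL$ holds then $[0,1]$ is a union of $\cof(\cN)$ universally null sets.
\end{Proposition}

\begin{proof}
Let $h$ and $N_s$ be as in \ref{vertical}. For $N\in\cN$ put $S_N=\{s\in[0,1]:N_s\subset N\}$. As $N$ runs through a cofinal subfamily of $\cN$, these sets cover $[0,1]$. We show that each is universally null.

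Let $\sigma$ be a diffuse Borel probability measure on $[0,1]$ and $F(s)=\sigma([0,s])$. By \ref{vertical}(2), the set $N'=\{F(s):h(s,F(s))\neq0\}$ is a projection of an $\cH^1$ null set, hence Lebesgue null. If $s\in S_N$ and $F(s)\notin N$ then $h(s,F(s))=1$, so $F(s)\in N'$. Therefore $S_N\subset F^{-1}(N\cup N')$. This set is $\sigma$ null, because $F_*\sigma$ is Lebesgue measure.
\end{proof}

\begin{Corollary}\label{models}
Each of the following is consistent with $\ZFC$ together with $\cof(\cN)=\aleph_1$ and $\cac=\aleph_2$. Here $X$ ranges over the complete separable metric spaces and $0<d<\infty$.
\begin{enumerate}
\item Every $(X,\cA_{\cH^d},\cH^d)$ is semilocalizable.
\item Every semilocalizable $(X,\cA_{\cH^d},\cH^d)$ is $\sigma$-finite.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), start from a model of $\cac=\aleph_2$ and iterate amoeba forcing $\omega_1$ times with finite support. This ccc forcing of size $\aleph_2$ keeps $\cac=\aleph_2$. Each step adds a null set containing all Borel null sets coded earlier, so $\cof(\cN)=\aleph_1$ in the extension. Now apply \ref{positive}(2).

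For (2), use the iterated Sacks model. There $\cac=\aleph_2$, $\cof(\cN)=\aleph_1$, and every universally null set has size at most $\aleph_1$, see \cite{CP}. By \ref{unull}, $\PL$ fails. Now apply \ref{main}(1).
\end{proof}

\section{Concluding Remarks and Open Questions}

\begin{Empty}
We return to the questions in \cite[\S11]{DP}. Question (Q1) concerns the Borel subsets of the product of a Cantor set and an interval. By \ref{borel}, $\ZFC$ proves that this space is not semilocalizable for $\cH^1$. Question (Q3), taken as intended there for sets of non $\sigma$-finite length, has a positive answer by \ref{dichotomy} and \ref{positive}. So does (Q6), which concerns $\cH^d$ in $[0,1]$ for $0<d<1$.

Question (Q4) concerns the four corner Cantor set whose $4^k$ squares of generation $k\geq1$ have side $\lambda_k=k4^{-k}$. Let $\nu$ be its natural probability measure. If $\lambda_{k+1}\leq\diam E<\lambda_k$ then $E$ meets at most four squares of generation $k$, so
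\[
\nu(E)\leq4^{1-k}\leq\frac{16}{k+1}\diam E\,.
\]
Thus $\nu$ vanishes on sets of finite length, and $\cH^1$ is not $\sigma$-finite on this Cantor set. The answer is again positive. In each of (Q3), (Q4) and (Q6), semilocalizability is in fact equivalent to $\PL$.
\end{Empty}

\begin{Empty}
Question (Q2) of \cite{DP} asks whether a semifinite, semilocalizable measure on the Borel sets of a Polish space must be $\sigma$-finite. For Hausdorff measures this is \ref{borel}. For arbitrary measures it is undecidable.

A semifinite measure which is not $\sigma$-finite admits $\aleph_1$ disjoint Borel sets of positive finite measure. If it is semilocalizable, distinct subfamilies have distinct Borel essential suprema, so $2^{\aleph_1}\leq\cac$. The answer is thus positive under the Continuum Hypothesis. Under Martin's Axiom with $\cac>\aleph_1$, there is an uncountable $Q\subset\R$ all of whose subsets are relatively Borel, \cite{MS}. The Borel measure that counts the points of $Q$ is semifinite and not $\sigma$-finite. It is semilocalizable, since its algebra of Borel sets modulo null sets is the power set of $Q$.
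\end{Empty}

\begin{Empty}\label{open}
Our results identify the exact set theoretic content of semilocalizability only in finite Nagata dimension. Every separable metric space embeds isometrically in the Banach space $C[0,1]$, and semilocalizability passes to closed subsets. What remains is therefore the following.
\begin{enumerate}
\item[(A)] {\it Does $\PL$ imply that $(C[0,1],\cA_{\cH^d},\cH^d)$ is semilocalizable for every $0<d<\infty$?}
\end{enumerate}
A model giving a negative answer would have to satisfy $\PL$ and neither hypothesis of \ref{positive}. Both hypotheses supply Cohen reals, which suggests a second question.
\begin{enumerate}
\item[(B)] {\it Can $\PL$ hold in an extension of a model of the Continuum Hypothesis which has $\cac>\aleph_1$ and contains no Cohen real over the ground model?}
\end{enumerate}
\end{Empty}

\end{document}
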